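\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Dens}{Dens}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\DTC}{\mathcal{DTC}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Tubes in Lie groups via Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

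\begin{document}

\begin{abstract}
Bernig, Faifman and Kotrbat\'y recently found universal formulas for the Taylor coefficients of the volume of a tube in a Lie group with a bi-invariant metric. We give a short proof of their tube formula: by Cartan's formula, the recursion that generates their forms is the Lie derivative along the geodesic flow.

We also give short proofs of their three other main theorems. The convolution on the free differential graded Gerstenhaber algebra, and the classification of the universal coefficients, come from one commutator identity. The characterization of the Lie groups with non-obvious smooth bi-invariant valuations comes from one norm estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The volume of the $\epsilon$-neighbourhood $Z_\epsilon$ of a compact submanifold $Z$ of euclidean space is a polynomial in $\epsilon$, as long as $\epsilon$ is small. This theorem of Weyl \cite{weyl}, which builds on work of Hotelling \cite{hotelling}, has explicit counterparts in few curved spaces, notably the symmetric spaces of rank one \cite{gray,gray_vanhecke}. In any riemannian manifold, however, the Taylor coefficients of $\vol(Z_\epsilon)$ are smooth valuations in the sense of Alesker \cite{alesker}, as Solanes and Trillo showed \cite{ST}.

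Bernig, Faifman and Kotrbat\'y \cite{BFK2} determined these valuations for Lie groups with a bi-invariant metric. Their tube formula, Theorem \ref{thm:D} below, is our main concern. It comes with three companion theorems, and we prove all four in full generality, keeping the lettering of \cite{BFK2}. The first explains the hypothesis on the metric. Let $\chi$ denote the Euler characteristic.

\begin{MainTheorem}\label{thm:A}
Let $G$ be a Lie group, connected or not, with $\dim G\geq2$ and left Haar measure $\vol$. Then $G$ carries a bi-invariant riemannian metric precisely when some smooth bi-invariant valuation on $G$ is not a linear combination of $\chi$ and $\vol$.
\end{MainTheorem}

The universal formulas live in $\calG=\ext\calA$, where $\calA$ is the free graded Lie algebra on $\xi$ and $\gamma=d\xi$, of degrees $0$ and $1$. This space has a grading $\Deg$, a differential $D$, and a subalgebra $\calH$ generated by the elements of $\calA$ of positive degree; see Section \ref{sec:prelim}. Put
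\begin{align*}
\TC&=\{\omega\in\calG:\ \Deg\omega=-1,\ D\omega\in\calH\},\\
\DTC&=\{\rho\in\calH:\ \Deg\rho=0,\ D\rho=0\}.
\end{align*}
For each finite-dimensional Lie algebra $\g$, a realization map $\Re_\g$ takes $\calG$ to $\Omega_\g=\Omega(\g)\otimes\ext\g$. The latter space has a convolution product, recalled in \eqref{eq:conv}.

\begin{MainTheorem}\label{thm:B}
Exactly one product $*$ on $\calG$ makes all the maps $\Re_\g$ multiplicative. This product is associative, $\Deg$ is additive under it, $\DTC$ is a subalgebra, and
\[
D(X*Y)=DX*Y+(-1)^{\Deg X}X*DY.
\]
\end{MainTheorem}

Define $\varrho_m,\omega_m\in\calG$ by the following formulas, where $\exp$ is taken with respect to the wedge product:
\begin{equation}\label{eq:rho}
\sum_{m\geq0}\varrho_mt^m=\exp F_t,\qquad
F_t=\sum_{i\geq0}\frac{t^{i+1}}{(i+1)!}\ad_\xi^i\gamma,\qquad
\omega_{m+1}=\frac{\xi\wedge\varrho_{m}}{m+1}.
\end{equation}
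The series $F_t$ is $-\zeta_t$ in the notation of \cite{BFK2}.

\begin{MainTheorem}\label{thm:C}
We have $\TC=\xi\wedge\DTC$ and $\DTC=\Span\{\varrho_m:m\geq0\}$. Moreover, $\varrho_m=\frac1{m!}\varrho_1^{*m}$.
\end{MainTheorem}

Now let $G$ have a bi-invariant riemannian metric. The spherical realization $\Re^S$ turns elements of $\calG$ into forms on the sphere bundle of $G$. For a compact submanifold with corners $Z\subset G$, with normal cycle $\nc(Z)$, set
\[
\upsilon_0(Z)=\vol(Z),\qquad \upsilon_m(Z)=\int_{\nc(Z)}\Re^S\omega_m\quad(m\geq1).
\]

\begin{MainTheorem}\label{thm:D}
For every such $Z$ and all sufficiently small $\epsilon\geq0$,
\[
\vol(Z_\epsilon)=\sum_{m=0}^\infty\upsilon_m(Z)\,\epsilon^m.
\]
\end{MainTheorem}

We also recover the identity $\upsilon_m=\frac1{m!}\upsilon_1^{*m}$, which expresses the coefficients as convolution powers of the surface area (Proposition \ref{prop:powers}).

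\subsection{Relation to earlier work}
The four theorems and the objects in them are due to \cite{BFK2}, and Theorem \ref{thm:A} for connected groups to \cite{BFK1}. We use these two papers only for definitions.

There are two proofs of Theorem \ref{thm:D} in \cite{BFK2}. The first identifies the derivative operator of \cite{ST} with a convolution, and so depends on the convolution of valuations and on the algebra behind Theorems \ref{thm:B} and \ref{thm:C}. The second starts from the formula for the differential of the exponential map and expands a Jacobian determinant. Our proof needs none of these ingredients. It borrows two ideas: differentiation along the geodesic flow, from \cite{ST}, and a recursion for $\varrho_m$, from \cite[Section 3]{BFK2}. We observe that, by Cartan's formula, these are the same operation.

For Theorems \ref{thm:B} and \ref{thm:C}, the arguments of \cite{BFK2} involve higher Jacobi identities, Dynkin projectors, and contraction operators of all orders on $\calG$. We work instead with first order operators $R_a$, $a\in\calA$, satisfying $[D,R_a]=R_{da}$. They follow the pattern of the Oudom--Guin construction for pre-Lie algebras \cite{OG}. We also use the homotopy from the Poincar\'e lemma and, in Lemma \ref{lem:inj}, the idea of the ``even rules'' principle \cite{DM}.

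The proof of Theorem \ref{thm:A} in \cite{BFK2} treats one group element at a time, using linear dynamics and theorems of Klain and Schneider, and concludes with a theorem of Fresnel and van der Put \cite{FvdP}. As in that proof, we exploit the equivariance of the $n$-form of a valuation. But we estimate all group elements at once, which makes these tools unnecessary.

\subsection{Plan of the paper}
Section \ref{sec:prelim} collects the definitions. Section \ref{sec:tube} contains the entire proof of Theorem \ref{thm:D}. We determine $\TC$ and $\DTC$ in Section \ref{sec:TC} and construct the convolution in Section \ref{sec:conv}; together this gives Theorems \ref{thm:B} and \ref{thm:C}. Theorem \ref{thm:A} is proved in Section \ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation, with the sign conventions of \cite{BFK1,BFK2}. A general reference for the algebra is \cite{manetti}. The algebra is done over $\R$, and all statements persist after complexification.

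\subsection{The free Gerstenhaber algebra on one generator}
Let $\calA=\bigoplus_{k\geq0}\calA_k$ be the free graded Lie algebra on $\xi\in\calA_0$ and $\gamma\in\calA_1$. Note that $\calA_0=\R\xi$. The graded exterior algebra $\calG=\ext\calA$ has the degree $\deg$ coming from $\calA$ and the wedge degree $\deg_w$, and
\begin{equation}\label{eq:comm}
X\wedge Y=(-1)^{\deg X\deg Y+\deg_wX\deg_wY}\,Y\wedge X.
\end{equation}
We put $\Deg=\deg-\deg_w$ and $\calH=\ext(\bigoplus_{k\geq1}\calA_k)$. The \emph{weight} of a monomial is the number of letters $\xi,\gamma$ in it.

A derivation $\delta$ of $\calA$ of degree $s$ may be prescribed freely on $\xi$ and $\gamma$. We always extend it to $\calG$ by
\[
\delta(X\wedge Y)=\delta X\wedge Y+(-1)^{s\deg X}X\wedge\delta Y.
\]
Examples are $\ad_a=[a,\bullet]$ for $a\in\calA$, and $d$, given by $d\xi=\gamma$ and $d\gamma=0$. The Koszul boundary operator $\partial$ is characterized by $\partial1=0$ and
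\begin{equation}\label{eq:koszul}
\partial(a\wedge X)=[a,X]-a\wedge\partial X,\qquad a\in\calA.
\end{equation}
Finally, $D=d+\partial'$, where $\partial'X=(-1)^{\Deg X+1}\partial X$.

\subsection{Realization maps}
Let $\g$ be a Lie algebra with basis $e_1,\dots,e_n$ and coordinates $\xi^1,\dots,\xi^n$. On $\Omega_\g=\Omega(\g)\otimes\ext\g$, let $\deg$ and $\deg_w$ be the degrees in the two factors. The product $(\alpha\otimes P)\wedge(\beta\otimes Q)=(\alpha\wedge\beta)\otimes(P\wedge Q)$ satisfies \eqref{eq:comm}, and $\Omega(\g)\otimes\g$ is a graded Lie algebra. The map $\Re_\g:\calG\to\Omega_\g$ preserves the bracket of $\calA$ and the wedge product, and is determined by
\[
\Re_\g\xi=\sum\xi^i\otimes e_i,\qquad \Re_\g\gamma=\sum d\xi^i\otimes e_i.
\]

Suppose $\g$ is the Lie algebra of a group $G$ with a bi-invariant metric. Fix a left-invariant orientation and let $\vol$ be the volume form. This trivializes the twists by orientations and by $\Dens(\g^*)$ used in \cite{BFK2}. Left translations identify the sphere bundle $\pi:SG\to G$ with $G\times S(\g)$. We regard $x\in\g$ as a left-invariant vector field on the first factor, and define
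\[
\star(\alpha\otimes x_1\wedge\dots\wedge x_l)=\alpha\wedge\iota_{x_l}\cdots\iota_{x_1}\pi^*\vol\in\Omega(SG),\qquad\alpha\in\Omega(S(\g)).
\]
The spherical realization of $X\in\calG$ is $\Re^SX=\star(\Re_\g X|_{S(\g)})$.

\subsection{Smooth valuations}\label{ss:val}
This subsection is needed only for Proposition \ref{prop:powers} and Theorem \ref{thm:A}. Let $M$ be an $n$-manifold with cosphere bundle $\pi:\p_M\to M$; forms are twisted by the orientation bundle of $M$. A smooth valuation is a functional
\[
[[\mu,\omega]]:Z\mapsto\int_Z\mu+\int_{\nc(Z)}\omega,\qquad\mu\in\Omega^n(M),\ \omega\in\Omega^{n-1}(\p_M).
\]
A form on $\p_M$ is \emph{vertical} if it is a multiple of a contact form. Without changing the valuation, one can arrange that $d\omega$ is vertical. By the kernel theorem of Bernig and Br\"ocker \cite{BB}, the function $f=\pi_*\omega$ and the closed $n$-form $\tau=d\omega+\pi^*\mu$ then depend only on the valuation, and they determine it. We write the valuation as $\{f,\tau\}$. This description commutes with diffeomorphisms, and $\chi=\{1,0\}$, $\mu=\{0,\pi^*\mu\}$.

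\section{The tube formula}\label{sec:tube}

We show that $\Re^S\varrho_m$ and the Taylor coefficients of the volume form along the geodesic flow obey the same recursion.

\begin{Lemma}\label{lem:rec}
We have $\varrho_0=1$ and $(m+1)\varrho_{m+1}=\gamma\wedge\varrho_m+[\xi,\varrho_m]$.
\end{Lemma}

\begin{proof}
By \eqref{eq:rho}, $\frac d{dt}F_t=\gamma+[\xi,F_t]$. Since elements of $\calA_1$ commute and $\ad_\xi$ is a derivation, $\frac d{dt}\exp F_t=\gamma\wedge\exp F_t+[\xi,\exp F_t]$.
\end{proof}

The geodesic flow of a bi-invariant metric is $\Phi_t(g,v)=(g\exp tv,v)$. Its generator on $G\times S(\g)$ is $T=\sum\xi^ie_i$.

\begin{Lemma}\label{lem:cartan}
If $X\in\calG$ and $\Deg X=0$, then
\[
\iota_T\Re^SX=\Re^S(\xi\wedge X),\qquad
\calL_T\Re^SX=\Re^S(\gamma\wedge X+[\xi,X]).
\]
\end{Lemma}

\begin{proof}
Let $\tau=\alpha\otimes x_1\wedge\dots\wedge x_l$ with $\alpha$ an $l$-form, and let $x\in\g$. Then $\iota_x{\star\tau}=\star(x\wedge\tau)$, because moving $\iota_x$ past $\alpha$ and past the $l$ contractions gives the same sign twice. Also $\calL_x{\star\tau}=\star(\ad_x\tau)$, because $\calL_x$ kills $\alpha$ and $\pi^*\vol$, and $[\calL_x,\iota_y]=\iota_{[x,y]}$. Now use $\iota_T=\sum\xi^i\iota_{e_i}$ and Cartan's formula, which gives
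\[
\calL_T=\sum_i\bigl(d\xi^i\wedge\iota_{e_i}+\xi^i\calL_{e_i}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By the two lemmas,
\begin{equation}\label{eq:flow}
\calL_T\Re^S\varrho_m=(m+1)\Re^S\varrho_{m+1},\qquad
\iota_T\Re^S\varrho_m=(m+1)\Re^S\omega_{m+1}.
\end{equation}
The series $u_t=\sum t^m\Re^S\varrho_m$ converges for all $t$, locally uniformly with all derivatives. Indeed, $\Re_\g F_t$ is dominated by an exponential series, and $\exp\Re_\g F_t$ is a polynomial in it. By \eqref{eq:flow}, $\frac d{dt}u_t=\calL_Tu_t$. Hence $\Phi_{-t}^*u_t$ is constant, that is, $u_t=\Phi_t^*\pi^*\vol$.

We use the tubular neighbourhood theorem, valid in any complete riemannian manifold: for small $\epsilon$, the map $(t,w)\mapsto\pi\Phi_t(w)$ is an orientation preserving Lipschitz bijection from $(0,\epsilon]\times\nc(Z)$ onto $Z_\epsilon\setminus Z$; see \cite{kleinjohann} or \cite[Section 4.2]{ST}. It pulls $\vol$ back to $dt\wedge\iota_Tu_t$. So, by \eqref{eq:flow},
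\[
\vol(Z_\epsilon)-\vol(Z)=\int_0^\epsilon\Bigl(\int_{\nc(Z)}\iota_Tu_t\Bigr)dt
=\sum_{m\geq0}\epsilon^{m+1}\int_{\nc(Z)}\Re^S\omega_{m+1}.\qedhere
\]
\end{proof}

\section{The abstract tube coefficients}\label{sec:TC}

We now prove the commutator identity announced in the introduction and use it to determine $\TC$ and $\DTC$.

\subsection{A commutator identity}
On $\calG$, and likewise on $\Omega_\g$, we modify the wedge product by a sign:
\[
X\cdot Y=(-1)^{\deg_wX\,\Deg Y}X\wedge Y.
\]
This product is associative and, by \eqref{eq:comm}, graded commutative with respect to $\Deg$. Write $m_X$ for the operator $Y\mapsto X\cdot Y$. From now on, commutators of operators are graded by $\Deg$.

Let $\delta$ be a derivation of $\calA$. Then $[\delta,m_X]=m_{\delta X}$. Induction on the wedge degree in \eqref{eq:koszul} shows that $\delta\partial=\partial\delta$, which means
\begin{equation}\label{eq:der}
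[\partial',\delta]=0.
\end{equation}

For homogeneous $a\in\calA$, let $\delta_a$ be the derivation of degree $\Deg a=\deg a-1$ with $\delta_a\xi=0$ and $\delta_a\gamma=[\xi,a]$. Put
\[
R_a=m_a+\delta_a.
\]
In particular, $R_\xi=m_\xi$ and $R_\gamma=m_\gamma+\ad_\xi$. Lemma \ref{lem:rec} says that
\begin{equation}\label{eq:power}
\varrho_m=\tfrac1{m!}R_\gamma^m1.
\end{equation}

\begin{Proposition}\label{prop:key}
For all $a\in\calA$, we have $[D,R_a]=R_{da}$.
\end{Proposition}

\begin{proof}
Let $q=\deg a$. We have $[d,m_a]=m_{da}$ and $[\partial',\delta_a]=0$. The two remaining commutators are
\[
[\partial',m_a]=(-1)^q\ad_a,\qquad[d,\delta_a]=\delta_{da}-(-1)^q\ad_a.
\]
The first is a restatement of \eqref{eq:koszul}, since $\partial'(a\cdot X)=(-1)^q\partial(a\wedge X)$ and $a\cdot\partial'X=a\wedge\partial X$. In the second, both sides are derivations that send $\xi$ to $(-1)^q[\xi,a]$ and $\gamma$ to $[\xi,da]+[\gamma,a]$. Adding the four commutators gives the claim.
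\end{proof}

\subsection{The spaces $\TC$ and $\DTC$}

\begin{Proposition}\label{prop:TC}
We have $\TC=\xi\wedge\DTC$, and the $\varrho_m$ span $\DTC$.
\end{Proposition}

\begin{proof}
We have $\calG=\calH\oplus(\xi\wedge\calH)$, and $\Deg\geq0$ on $\calH$. So the elements with $\Deg=-1$ are the products $\xi\wedge\rho=\xi\cdot\rho$ with $\rho\in\calH$ and $\Deg\rho=0$. Proposition \ref{prop:key} for $a=\xi$ gives
\begin{equation}\label{eq:Dxi}
D(\xi\cdot\rho)=R_\gamma\rho-\xi\cdot D\rho.
\end{equation}
Both $R_\gamma$ and $D$ preserve $\calH$. Hence \eqref{eq:Dxi} lies in $\calH$ exactly when $D\rho=0$. This proves $\TC=\xi\wedge\DTC$, and also $D(\TC)=R_\gamma(\DTC)$.

Since $[D,R_\gamma]=R_{d\gamma}=0$, formula \eqref{eq:power} shows that $\varrho_m\in\DTC$. For the converse, let $h$ be the derivation with $h\xi=0$ and $h\gamma=\xi$. By \eqref{eq:der}, $[D,h]=[d,h]$. This derivation fixes $\xi$ and $\gamma$, so it is multiplication by the weight. As $D$ preserves the weight, $\DTC$ is graded by it. If $\rho\in\DTC$ has weight $m\geq1$, then $D(h\rho)=m\rho\in\calH$. Thus $h\rho\in\TC$, and so $\rho\in R_\gamma(\DTC)$. Since $R_\gamma$ raises the weight by one, induction shows that $\rho$ is a multiple of $R_\gamma^m1$.
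\end{proof}

\section{Convolution}\label{sec:conv}

Both on $\Omega_\g$ and on $\calG$, we describe the convolution as composition of operators. This makes associativity automatic and reduces the Leibniz rule to Proposition \ref{prop:key}.

\subsection{Convolution on $\Omega_\g$}
For $x\in\g$, let $x^\sharp$ be the vector field $v\mapsto[x,v]$ on $\g$. For $K=\{k_1<\dots<k_r\}\subset\{1,\dots,n\}$, let $\iota_K^\sharp=\iota_{e_{k_1}^\sharp}\cdots\iota_{e_{k_r}^\sharp}$ act on $\Omega(\g)$, and let $\iota_K^*=\iota_{e_{k_1}^*}\cdots\iota_{e_{k_r}^*}$ act on $\ext\g$. The convolution of \cite{BFK1,BFK2} is
\begin{equation}\label{eq:conv}
\tau*\zeta=\sum_K(-1)^{(\deg_w\tau+|K|)\Deg\zeta+|K|\deg\tau}\;\iota_K^\sharp\tau\wedge\iota_K^*\zeta.
\end{equation}
It is considered in \cite{BFK2} on the $\ad$-invariant forms, which include the image of $\Re_\g$. We will not need invariance.

The operators $m_{e_i}$ and $\iota_{e_j^\sharp}$ on $\Omega_\g$ all anticommute, hence so do the operators $R_x=m_x-\iota_{x^\sharp}$, $x\in\g$. We may therefore define $R_\zeta$, linearly in $\zeta\in\Omega_\g$, by
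\[
R_\zeta=m_\beta R_{x_1}\cdots R_{x_l}\qquad\text{for }\zeta=\beta\cdot x_1\cdots x_l,\quad\beta\in\Omega(\g),\ x_i\in\g.
\]
Clearly $R_\zeta1=\zeta$. These operators are closed under composition, because $[R_x,m_\beta]=-m_{\iota_{x^\sharp}\beta}$.

\begin{Lemma}\label{lem:forms}
\begin{enumerate}
\item For $\tau,\zeta\in\Omega_\g$, we have $\tau*\zeta=(-1)^{\Deg\tau\Deg\zeta}R_\zeta\tau$.
\item For $a\in\calA$, we have $\Re_\g\circ R_a=R_{\Re_\g a}\circ\Re_\g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\zeta$ be a monomial in the $e_i$ with coefficient in $\Omega(\g)$, and expand $R_\zeta$. To find the term containing $\iota_K^\sharp$, reorder $\zeta$ as
\[
\zeta'\cdot e_{k_1}\cdots e_{k_r}=e_{k_r}\wedge\dots\wedge e_{k_1}\wedge\zeta'.
\]
The term is $(-1)^rm_{\zeta'}\iota_K^\sharp$, and $\zeta'=\iota_K^*\zeta$. Put $k=\deg\tau$, $l=\deg_w\tau$ and $z=\Deg\zeta$. With $r=|K|$, we get
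\[
R_\zeta\tau=\sum_K(-1)^r\,\iota_K^*\zeta\cdot\iota_K^\sharp\tau
=\sum_K(-1)^{r+(z+r)(k+r)}\,\iota_K^\sharp\tau\wedge\iota_K^*\zeta.
\]
Adding $(k-l)z$ to the last exponent gives $(l+r)z+rk$ modulo $2$, as in \eqref{eq:conv}.

(2) If $\Re_\g a=\sum a^i\otimes e_i$, then $R_{\Re_\g a}=m_{\Re_\g a}+\delta$, where $\delta=-\sum a^i\wedge\iota_{e_i^\sharp}$. The operator $\delta$ comes from a derivation of $\Omega(\g)$, so it is a derivation of both the wedge product and the bracket. It kills $\Re_\g\xi$ and sends $\Re_\g\gamma$ to $\Re_\g[\xi,a]$. Hence $\delta\circ\Re_\g=\Re_\g\circ\delta_a$.
\end{proof}

\subsection{Injectivity of the realization maps}

\begin{Lemma}\label{lem:inj}
If $X\in\calG$ is non-zero, then $\Re_\g X\neq0$ for some finite-dimensional Lie algebra $\g$.
\end{Lemma}

\begin{proof}
Since $\Re_\g$ preserves $\deg$, we may assume that $X$ is homogeneous, with $\deg X=k$. Let $\calB$ be the quotient of $\calA$ by the elements of weight greater than $N$, with $N$ so large that the image $\bar X\in\ext\calB$ is non-zero. Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_k$, of degree $-1$, and $\Lambda'$ the one on $ds_1,\dots,ds_k$, of degree $1$. Tensor products are formed with the Koszul sign rule for $\deg$.

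The degree zero part $\g$ of $\Lambda\otimes\calB$ is an ordinary finite-dimensional Lie algebra. Its elements anticommute in $\Lambda\otimes\ext\calB$, so there is an algebra map $\ext\g\to\Lambda\otimes\ext\calB$. Pull forms on $\g$ back by $s\mapsto\xi+\sum s_i\theta_i\gamma$, $s\in\R^k$, and evaluate at $s=0$. We obtain maps
\[
\calG\xrightarrow{\ \Re_\g\ }\Omega_\g\longrightarrow\Lambda'\otimes\ext\g\longrightarrow\Lambda'\otimes\Lambda\otimes\ext\calB,
\]
which preserve wedge products, and brackets in wedge degree one. The composition sends $\xi$ to $\xi$ and $\gamma$ to $u\gamma$, where $u=\sum ds_i\,\theta_i$ is central. It therefore sends $X$ to $u^k\bar X=k!\,ds_1\theta_1\cdots ds_k\theta_k\,\bar X\neq0$.
\end{proof}

\subsection{Convolution on $\calG$}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
Let $\calE$ be the unital algebra of operators on $\calG$ generated by the $R_a$, $a\in\calA$. If $P\in\calE$, then Lemma \ref{lem:forms}(2) gives $\Re_\g\circ P=R_\zeta\circ\Re_\g$ for some $\zeta\in\Omega_\g$. Evaluating at $1$ identifies $\zeta$:
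\begin{equation}\label{eq:intertwine}
\Re_\g\circ P=R_{\Re_\g(P1)}\circ\Re_\g.
\end{equation}
The map $\calE\to\calG$, $P\mapsto P1$, preserves $\Deg$. It is injective by \eqref{eq:intertwine} and Lemma \ref{lem:inj}. It is surjective because $R_{a_1}\cdots R_{a_l}1$ equals $a_1\cdots a_l$ up to terms of lower wedge degree. Denote its inverse by $Y\mapsto R_Y$, and define
\[
X*Y=(-1)^{\Deg X\Deg Y}R_YX.
\]
Thus $(\calG,*)$ is the graded opposite of $\calE$. In particular it is associative and $\Deg$ is additive. Each $\Re_\g$ is multiplicative by \eqref{eq:intertwine} and Lemma \ref{lem:forms}(1). By Lemma \ref{lem:inj}, no other product has this property.

By Proposition \ref{prop:key}, the derivation $[D,\bullet]$ maps the generators of $\calE$ into $\calE$, so it preserves $\calE$. Since $[D,R_Y]1=DY$, it follows that $[D,R_Y]=R_{DY}$. In other words,
\[
D(R_YX)=R_{DY}X+(-1)^{\Deg Y}R_Y(DX).
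\]
Multiplied by $(-1)^{\Deg X\Deg Y}$, this is the Leibniz rule.

Finally, $\varrho_1=\gamma$ and $X*\gamma=R_\gamma X$, so \eqref{eq:power} reads $\varrho_m=\frac1{m!}\varrho_1^{*m}$. Together with Proposition \ref{prop:TC}, this proves Theorem \ref{thm:C} and shows that $\DTC$ is a subalgebra.
\end{proof}

\subsection{Convolution of valuations}
Let $G$ have a bi-invariant metric, and use it to identify $\p_G$ with $SG$. In \cite{BFK1}, invariant forms on $SG$ are convolved by transporting \eqref{eq:conv} with $\star$. The fields $x^\sharp$ are tangent to $S(\g)$, so $\Re^S$ is multiplicative. Suppose that $\phi=\{f,\tau\}$ is bi-invariant and $\psi=[[0,\omega]]$, with $\omega$ left-invariant and $d\omega$ vertical. Then the definition of the convolution of valuations \cite[Definition 1.1]{BFK1} reads
\[
\phi*\psi=\{\pi_*(\tau*\omega),\ \tau*d\omega\}.
\]

\begin{Proposition}\label{prop:powers}
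The valuations $\upsilon_m$ are bi-invariant, and $\upsilon_m=\frac1{m!}\upsilon_1^{*m}$ for $m\geq1$.
\end{Proposition}

\begin{proof}
Bi-invariance follows from Theorem \ref{thm:D}. The form $\pi^*\vol$ is closed and vertical, and the geodesic flow preserves the contact form. So every $\Re^S\varrho_m$ is closed and vertical, by \eqref{eq:flow}. Cartan's formula and \eqref{eq:flow} then give $d\,\Re^S\omega_m=\Re^S\varrho_m$. Thus $\upsilon_m=\{\pi_*\Re^S\omega_m,\Re^S\varrho_m\}$ for $m\geq1$. Since $\varrho_m*\xi=(m+1)\omega_{m+1}$ and $\varrho_m*\gamma=(m+1)\varrho_{m+1}$, we obtain $\upsilon_m*\upsilon_1=(m+1)\upsilon_{m+1}$.
\end{proof}

\section{Existence of invariant valuations}\label{sec:existence}

In this section we prove Theorem \ref{thm:A}. The main step is a statement of linear algebra.

\begin{Proposition}\label{prop:bounded}
Let $U$ be a finite-dimensional real vector space, let $j,k\geq1$, and put $W=\ext^jU^*\otimes\ext^kU$. Let $H\subset\mathrm{GL}(U)$ be a subgroup. Suppose that a continuous map $F:U\setminus\{0\}\to W$, not identically zero, satisfies
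\[
F(tu)=t^{-j}F(u)\quad(t>0),\qquad F(hu)=\pm hF(u)\quad(h\in H).
\]
Then $H$ has compact closure in $\mathrm{GL}(U)$.
\end{Proposition}

\begin{proof}
Fix a euclidean structure on $U$. By homogeneity, $|F(u)|\leq M|u|^{-j}$ for some $M$. The span $W_0\neq0$ of the values of $F$ is $H$-invariant. Write $\|h\|$ and $\|h\|_0$ for the operator norms of $h\in H$ on $U$ and on $W_0$. We claim that there is a constant $C$ with
\begin{equation}\label{eq:estimate}
\|h\|_0\leq C\|h\|^{-j},\qquad h\in H.
\end{equation}

Choose $u_1,\dots,u_s$ such that the $F(u_i)$ form a basis of $W_0$. For a small $r>0$, the $F(v_i)$ still form a basis whenever $|v_i-u_i|\leq r$. By compactness, $\|h\|_0\leq C_0\max_i|hF(v_i)|$, with $C_0$ independent of $h$ and of the $v_i$. Given $h$, take a unit vector $w$ with $|hw|=\|h\|$. By the triangle inequality, one of the two points $v_i=u_i\pm rw$ satisfies $|hv_i|\geq r\|h\|$. Then $|hF(v_i)|=|F(hv_i)|\leq M(r\|h\|)^{-j}$, which proves \eqref{eq:estimate}.

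Now use $1\leq\|h\|_0\|h^{-1}\|_0$ twice. Applying \eqref{eq:estimate} to both factors gives $\|h\|\,\|h^{-1}\|\leq C^{2/j}$. Applying it to the first factor, and the trivial bound $\|h^{-1}\|_0\leq\|h\|^j\|h^{-1}\|^k$ to the second, gives $\|h^{-1}\|\geq C^{-1/k}$. Hence $\|h\|\leq C^{2/j+1/k}$ for all $h\in H$. As $H$ is closed under inversion, its closure in $\mathrm{GL}(U)$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $n=\dim G$. If $G$ has a bi-invariant metric, then the surface area $\upsilon_1$ is a smooth bi-invariant valuation. It vanishes on points but not on embedded $(n-1)$-discs, so it is not a combination of $\chi$ and $\vol$.

Conversely, let $\phi=\{f,\tau\}$ be bi-invariant and not such a combination. The function $f$ is constant. Identify $\p_G$ with $G\times\p_+(\g^*)$ by left translations, where $\p_+(\g^*)$ is the sphere of rays in $\g^*$, and fix a left-invariant orientation. Left-invariance gives
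\[
\tau=\sum_{j=0}^{n-1}\tau_j,\qquad\tau_j\in\Omega^j(\p_+(\g^*))\otimes\ext^{n-j}\g^*.
\]
Conjugation acts on the two factors of $G\times\p_+(\g^*)$ separately. So each $\tau_j$ is invariant under the coadjoint action of $G$, up to the sign coming from the orientation.

Suppose that $\tau=\tau_0$. Then $\tau=c\,\pi^*\vol$ for a function $c$ on $\p_+(\g^*)$. Since $d\tau=0$ and the sphere is connected, $c$ is constant. Hence $\phi=f\chi+c\vol$, contrary to our assumption.

Thus $\tau_j\neq0$ for some $1\leq j\leq n-1$. Passing to the real or imaginary part, we may take $\tau_j$ real. Its pull-back to $\g^*\setminus\{0\}$ is a $j$-form invariant under dilations, so its coefficients are homogeneous of degree $-j$. It is therefore a map $F$ as in Proposition \ref{prop:bounded}, with $U=\g^*$, $k=n-j$, and $H$ the image of the coadjoint representation. Consequently $\Ad(G)$ has compact closure. Averaging an inner product on $\g$ over this closure yields a bi-invariant metric.
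\end{proof}

\end{document}
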